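\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{theoreme}{Th\'eor\`eme}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Small eigenvalues of block random matrices]{Small eigenvalues of block
random matrices and optimal assignment problem}
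\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, variance profile, condition number, universality,
optimal assignment, matrix scaling}
\subjclass[2020]{Primary 60B20. Secondary 15A12, 15A80}

\begin{document}
\begin{abstract}
We study a Hermitian random matrix made of $K\times K$ blocks of size $N$, with
independent entries whose variance depends on the block and may vanish. For
every pattern of variances admitting an assignment, we show that the eigenvalues
nearest to zero, multiplied by $N^{(\ell+2)/2}$, converge in distribution. The
integer $\ell$ is the length of the longest paths in a graph given by the
assignment problem. The limit is the reciprocal spectrum of an auxiliary
operator built on these paths. It depends only on the variances and on the
symmetry class. This proves a conjecture of Kr\"uger and Renfrew on the
condition number. For singular patterns, scaling limits were known for Gaussian
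matrices with $K\leq3$.

\medskip
\begin{otherlanguage}{french}
\begin{center}\bf Petites valeurs propres de matrices al\'eatoires par blocs\\
et probl\`eme d'affectation optimale\end{center}

\medskip\noindent
{\sc R\'esum\'e.} Pour une matrice hermitienne al\'eatoire dont le profil de
variances, constant par blocs, admet une affectation, nous obtenons l'ordre de
grandeur et la loi limite des valeurs propres les plus proches de z\'ero. Cette
loi est universelle. Il en r\'esulte une conjecture de Kr\"uger et Renfrew sur
le conditionnement.
\end{otherlanguage}
\end{abstract}
\maketitle

\begin{center}\bf Abridged French version\end{center}
\begin{otherlanguage}{french}
Soit $H$ une matrice hermitienne form\'ee de $K\times K$ blocs de taille $N$,
\`a coefficients ind\'ependants et centr\'es, de variance $s_{pq}/N$ dans le
bloc $(p,q)$, et satisfaisant les hypoth\`eses de moments donn\'ees plus bas. On
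suppose que le permanent de $S=(s_{pq})$ est non nul. Kr\"uger et
Renfrew~\cite{KR} ont calcul\'e l'exposant de la singularit\'e en z\'ero de la
densit\'e d'\'etats, et conjectur\'e qu'il gouverne le conditionnement de $H$.
Ebke et Kr\"uger~\cite{EK} ont obtenu la densit\'e microscopique dans le cas
gaussien, pour $K\leq3$.

Les affectations de $S$ d\'efinissent des blocs ind\'ecomposables, que les
autres coefficients relient en un graphe sans circuit. Soit $\ell$ la longueur
maximale d'un chemin de ce graphe. Attachons \`a chaque n\oe ud un op\'erateur
diagonal, dont les coefficients forment un processus sinus ou un processus de
bord dur, et \`a chaque arc une matrice gaussienne infinie. Le long d'un chemin,
on multiplie alternativement les inverses des premiers et les secondes. La somme
pond\'er\'ee de ces produits sur les chemins de longueur $\ell$ est un
op\'erateur de Hilbert--Schmidt $\sK$, qui tient le r\^ole du faisceau
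auxiliaire de~\cite{ABG}.

\begin{theoreme}
Le spectre de $N^{-(\ell+2)/2}H^{-1}$ converge en loi vers celui de $\sK$, et
$\sK$ est presque s\^urement non nul.
\end{theoreme}

La conjecture de Kr\"uger et Renfrew en d\'ecoule. Les d\'efinitions
pr\'ecises et les preuves figurent dans le texte anglais.
\end{otherlanguage}

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

Let $S=(s_{pq})$ be a fixed symmetric $K\times K$ matrix with nonnegative
entries, and split $\{1,\ldots,KN\}$ into $K$ blocks of size $N$. We study a
Hermitian matrix $H=(h_{\alpha\gamma})$ whose entries on and above the diagonal
are independent and centered, with
\begin{equation}\label{e-mom}
\E|h_{\alpha\gamma}|^2=s_{pq}/N,\qquad
\E|h_{\alpha\gamma}|^j\leq C_jN^{-j/2}\quad\text{for all } j,
\end{equation}
when $\alpha$ lies in block $p$ and $\gamma$ in block $q$. Either $H$ is real
(the \emph{real case}), or $\E h_{\alpha\gamma}^2=0$ for $\alpha\neq\gamma$ (the
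\emph{complex case}). The entries need not have a density, nor a common law. We
assume that $\perm S>0$, since otherwise $H$ is always singular. We look for the
order of magnitude and the limit law, as $N\to\infty$, of the eigenvalues of $H$
nearest to zero.

When all the $s_{pq}$ are equal, these eigenvalues are of order $1/N$, and they
converge after rescaling to the sine process~\cite{BEYY,LSY}. Tao and
Vu~\cite{TV} proved the corresponding result for the small singular values of a
square matrix with independent entries of equal variance. Cook~\cite{Cook}
obtained a lower bound of the same order for broadly connected variance
profiles. Zero blocks, however, can change the order. Kr\"uger and
Renfrew~\cite{KR} showed that the limiting spectral density $\rho$ of $H$
satisfies $\rho(x)\sim c|x|^{-\ell/(\ell+2)}$ at zero, for an integer $\ell$
recalled below. See also~\cite{Kol} for anti-triangular profiles, and~\cite{Kar}
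for pencils in two semicircular variables. Kr\"uger and Renfrew conjectured that
the condition number $\|H\|\|H^{-1}\|$ is of the order of the inverse of the
$1/N$-quantile of $\rho$ at zero, that is, of order $N^{(\ell+2)/2}$. Ebke and
Kr\"uger~\cite{EK} then computed the scaling limits of the mean eigenvalue
density at the singularity, for Gaussian entries and $K\leq3$, by
superbosonization.

Theorem~\ref{th-1} below gives the limit of the whole eigenvalue process, for
every $K$, every profile, and all entries as above. The conjecture follows in
Corollary~\ref{cor-1}. Our result parallels the principle introduced by Akian, Bapat and
Gaubert~\cite{ABG} for perturbations of matrix pencils. There, the dual variables of an
assignment problem give the exponents of the eigenvalues, and an auxiliary
matrix, supported by the saturated arcs, gives their leading coefficients. Here
the size of the matrix grows, and the auxiliary matrix becomes a random
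operator.

Some constructions are needed to state the result. Let $\opt(S)$ be the
bipartite graph joining row $p$ to column $q$ when $q=\pi(p)$ for some
permutation $\pi$ with $s_{1\pi(1)}\cdots s_{K\pi(K)}>0$. The row sets of its
connected components form a partition of $\{1,\ldots,K\}$, whose classes we call
\emph{nodes}. Since $S$ is symmetric, the column set of the component with row
set $a$ is again a node, $\bar a$, and $a\mapsto\bar a$ is an involution. The
submatrices $S_{a\bar a}$ are square and fully indecomposable. We draw an arc
$a\to b$ when $a\neq b$ and $S_{a\bar b}\neq0$. Its \emph{mirror},
$\bar b\to\bar a$, is also an arc. This digraph has no circuit, by the block
triangular form of a matrix with positive permanent (see~\cite[\S2]{KR}). The
integer $\ell$ is the maximal number of arcs in a path.

By the theorem of Sinkhorn and Knopp~\cite{SK}, there are numbers $d_p>0$ such
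that, with $\hat s_{pq}=d_ps_{pq}d_q$, every submatrix $\hat S_{a\bar a}$ is
doubly stochastic. (When $a=\bar a$, the uniqueness of the scaling allows one to
take it symmetric.) We set
\[
w_a=\frac1{|a|}\sum_{p\in a}d_p,\qquad
v_{ab}=\frac1{|a||b|}\sum_{p\in a,\,q\in b}\hat s_{pq}.
\]

All Gaussian ensembles below are real in the real case and complex in the
complex case. The \emph{sine process} is the bulk limit of the GOE or GUE, with
intensity $1/\pi$. The \emph{hard edge process} $0<\xi_1<\xi_2<\cdots$ is the
limit of the singular values of $\sqrt k\,\Gamma$, where $\Gamma$ is a
$k\times k$ matrix of independent standard Gaussian variables and $k\to\infty$
(see~\cite{RR}). Neither process has a fixed atom. For each pair $\{a,\bar a\}$,
take a sine process if $a=\bar a$, and a hard edge process otherwise. Divide its
points by $|a|$, and let $\bX_a=\bX_{\bar a}$ be the diagonal operator on $l^2$
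with these entries. For $b\neq\bar a$, let $\bW_{ab}=\bW_{ba}^*$ be an infinite
centered Gaussian matrix. It has independent entries of variance $v_{ab}$ if
$a\neq b$, and it is a GOE or GUE matrix with off-diagonal variance $v_{aa}$ if
$a=b$. All these objects are independent, up to the stated symmetries.

The \emph{auxiliary operator}, acting on $\bigoplus_a l^2$, is
\begin{equation}\label{e-K}
\sK=(-1)^\ell\sum_{a_0\to\cdots\to a_\ell}\sqrt{w_{\bar a_0}w_{a_\ell}}\;
\bX_{a_0}^{-1}\bW_{a_0\bar a_1}\bX_{a_1}^{-1}\cdots
\bW_{a_{\ell-1}\bar a_\ell}\bX_{a_\ell}^{-1},
\end{equation}
where each term is placed in the block $(\bar a_0,a_\ell)$. To give a meaning to
this formula, let $\sK_L$ be the Hermitian operator of finite rank obtained by
keeping, in each $\bX_a$, only the entries of modulus at most $L$.

If $A$ is a Hermitian Hilbert--Schmidt operator, we denote by
$\spec A\in l^2\oplus l^2$ the lists of its positive and of its negative
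eigenvalues, each ordered by decreasing modulus and completed by zeros. We write
$\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{theorem}\label{th-1}
As $L\to\infty$, the operators $\sK_L$ converge in probability, in
Hilbert--Schmidt norm, to an operator $\sK$ which is almost surely non-zero. As
$N\to\infty$, the matrix $H$ is invertible with probability tending to one, and
\[
\spec\big(N^{-(\ell+2)/2}H^{-1}\big)\longrightarrow\spec\sK
\]
in distribution in $l^2\oplus l^2$. In particular, the eigenvalues of
$N^{(\ell+2)/2}H$ converge in distribution, as a point process, to the
reciprocals of the non-zero eigenvalues of $\sK$.
\end{theorem}

The assignment problem behind~\eqref{e-K} is the following. Put
$\epsilon=N^{-1/2}$, and compress $H$ to the lowest singular vectors of the
blocks $(a,\bar a)$. These blocks then have order $\epsilon^2$, and the other
non-zero blocks have order $\epsilon$. Let $g(a)$ be the maximal length of a
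path ending at $a$. The numbers $U_a=2+g(a)$ and $V_{\bar b}=-g(b)$ form a
Hungarian pair for these exponents, in the sense of~\cite{ABG}, and the arc
$a\to b$ is saturated when $g(b)=g(a)+1$. The paths in~\eqref{e-K} are the
saturated paths from level $0$ to level $\ell$.

\begin{example}
Suppose that $s_{pq}>0$ exactly when $p+q\leq K+1$. The nodes are singletons,
$\bar p=K+1-p$, and $p\to q$ when $p<q$. The only longest path is
$1\to2\to\cdots\to K$, so the small eigenvalues have order $N^{-(K+1)/2}$.
Normalizing the Gaussian matrices to have variance one, we find
\[
\sK=(-1)^{K-1}c\;\bX_1^{-1}\bW_{1,K-1}\bX_2^{-1}\cdots\bW_{K-1,1}\bX_K^{-1},
\qquad
c^2=\frac{\prod_{p<K}s_{p,K-p}}{\prod_{p\leq K}s_{p,K+1-p}} .
\]
Hence the limit depends on $S$ only through the factor $c$. For $K=2$ we get
$-c\,\bX_1^{-1}\bW\bX_1^{-1}$, where $\bX_1$ is a hard edge process and $\bW$ is
a GOE or GUE matrix. For $K=3$ we get
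$c\,\bX_1^{-1}\bW\bX_2^{-1}\bW^*\bX_1^{-1}$, where $\bX_2$ is a sine process and
$\bW$ has independent entries.
\end{example}

\begin{corollary}\label{cor-1}
Let $R$ be the right endpoint of the support of $\rho$. Then
\[
N^{-(\ell+2)/2}\,\|H\|\,\|H^{-1}\|\longrightarrow R\,\|\sK\|
\]
in distribution, and the limit is almost surely positive and finite.
\end{corollary}

We turn to the proofs. An event is \emph{overwhelming} if its complement has
probability $O(N^{-j})$ for every $j$. We write $x\prec y$ if
$|x|\leq N^\varepsilon y$ is overwhelming for every $\varepsilon>0$. The symbol
$\av A$ denotes the normalized trace, and $P_p$ is the projection on block $p$.
We use the usual large deviation bounds for linear and quadratic forms in
independent variables~\cite[App.~B]{EKYY}, and the following three results. In
the first two, $A$ is a Hermitian matrix of size $n\asymp N$, with independent
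centered entries of variances $\sigma_{\alpha\gamma}=O(1/N)$, whose standardized
moments are uniformly bounded.

\begin{itemize}
\item[(F1)] Let $\sum_i g_iA_i$, with independent real standard Gaussian $g_i$,
have the covariance of $A$. Let $A_\fr=\sum_iA_i\otimes(c_i+c_i^*)$, where the
$c_i$ are the creation operators of the full Fock space, so that
$c_i^*c_j=\delta_{ij}$. Let $B_0$ and $B_1$ be deterministic Hermitian matrices
of sizes $2n$ and $2$. With overwhelming probability, the spectrum of
$B_0+B_1\otimes A$ lies within $\|B_1\|N^{-1/7}$ of that of
$B_0+B_1\otimes A_\fr$. This is a special case of the sharp matrix concentration
inequality of~\cite{BBH,BH}, applied after truncating the entries at
$N^{-1/2+\varepsilon}$.

\item[(F2)] Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law.
Suppose that $\sigma$ is stochastic, and that $(1-m_{\rm sc}(z)^2\sigma)^{-1}$
is uniformly bounded on $l^\infty$ for $|\re z|\leq1$ and $0<\im z\leq10$. For
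such $z$ with $\im z\geq n^{-1+\varepsilon}$, the entries of
$(A-z)^{-1}-m_{\rm sc}(z)$ are $\prec(n\im z)^{-1/2}$~\cite[Th.~2.3]{EKYY}.

\item[(F3)] Let $B$ be a deterministic Hermitian matrix of size $n$ and bounded
norm. Suppose that $\im\av{(B-z)^{-1}}\asymp1$ for $|\re z|\leq n^{-1/4}$ and
$n^{-1+1/80}\leq\im z\leq10$. Let $Z$ be a GOE or GUE matrix with limiting
spectrum $[-2,2]$, and let $t\asymp n^{-1+1/40}$. Let $\rho_t$ be the density of
the free convolution of the spectral law of $B$ with the semicircle law of
variance $t$. Then the correlation functions of the eigenvalues of
$\pi\rho_t(0)\,n\,(B+\sqrt tZ)$ converge vaguely to those of the sine
process~\cite[Th.~2.2]{LSY}. This implies convergence in distribution.
\end{itemize}

Let $D=\sum_pd_pP_p$ and $\hat H=D^{1/2}HD^{1/2}$, so that $\hat H$ has profile
$\hat S$. Denote by $E_a$ the range of $\sum_{p\in a}P_p$. We write
$T_a:E_{\bar a}\to E_a$ for the block $(a,\bar a)$ of $\hat H$, and
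$N^{-1/2}W_{ab}$ for its block $(a,b)$ when $b\neq\bar a$. Throughout,
$\delta=N^{-1/20}$. We first show that the almost null vectors of $T_a^*$ are
evenly spread.

\begin{lemma}\label{l-1}
Let $P$ be a deterministic real diagonal matrix on $E_a$, with $\|P\|\leq1$.
With overwhelming probability, uniformly in $P$, every unit vector $u\in E_a$
such that $\|T_a^*u\|\leq2\delta^2$ satisfies
$\langle u,Pu\rangle=\av P+O(\delta)$.
\end{lemma}

\begin{proof}
Let $A=T_a$ if $a=\bar a$, and
$A=\big(\begin{smallmatrix}0&T_a\\T_a^*&0\end{smallmatrix}\big)$ otherwise. The
variance matrix $\sigma$ of $A$ is symmetric, stochastic, and constant on
blocks. Since the bipartite graph of $\hat S_{a\bar a}$ is connected, the
eigenvectors of $\sigma$ for the eigenvalues $\pm1$ are constant on the
coordinates of $E_a$ and on those of $E_{\bar a}$. Identify diagonal matrices
with vectors. Then $P-\av P$, extended by zero, is a sum of at most $K+1$
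eigenvectors of $\sigma$, with bounded entries and with eigenvalues of modulus
at most $1-c$, where $c>0$ depends only on $S$. So we may assume that
$\sigma P=\theta P$ with $|\theta|\leq1-c$, and prove that
$\langle u,Pu\rangle=O(\delta)$.

Write $A_\fr=V+V^*$ with $V=\sum_iA_i\otimes c_i$. Then $V^*V=\E A^2=1$ and
$V^*PV=\E(APA)=\theta P$. Take a unit vector $x$, and set $y=V^*x$ and
$e=\|Vx+y\|=\|A_\fr x\|$. We have $\|y\|\geq1-e$, whence
$\|x-Vy\|^2=1-\|y\|^2\leq2e$. Therefore
\[
\langle x,Px\rangle=\theta\langle y,Py\rangle+O(\sqrt e)
=\theta\langle Vx,PVx\rangle+O(\sqrt e)
=\theta^2\langle x,Px\rangle+O(\sqrt e).
\]
Thus $\langle x,Px\rangle=O(\sqrt e)$. It follows that
$P\leq\delta+\frac12r^2A_\fr^2$, where $r=C\delta^{-3/2}$ for a large constant
$C$.

For $\tau\geq2\delta$, consider
\[
B_\tau=\begin{pmatrix}\tau-P&rA\\ rA&-1\end{pmatrix}.
\]
If $|\lambda|\leq\delta/2$, the Schur complement
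$\tau-\lambda-P+r^2A_\fr^2/(1+\lambda)$ is at least $\delta/2$. So the free
version of $B_\tau$ has no spectrum in $[-\delta/2,\delta/2]$. Now
$rN^{-1/7}=o(\delta)$. Applying (F1) on a grid of mesh $\delta/8$, we see that,
with overwhelming probability, $B_\tau$ is invertible for all
$\tau\in[2\delta,\|P\|+1]$. Then $\tau-P+r^2A^2$ is invertible for all
$\tau\geq2\delta$, so that $P\leq2\delta+r^2A^2$. The same holds for $-P$. Since
$r^2\delta^4=O(\delta)$, the lemma follows.
\end{proof}

Choose orthonormal bases $(u^a_j)$ of the spaces $E_a$, real in the real case,
such that $T_au_j^{\bar a}=\lambda_j^au_j^a$. The numbers
$\lambda^a_j=\lambda^{\bar a}_j$ are the eigenvalues of $T_a$ if $a=\bar a$, and
its singular values otherwise. Put $Y_a=(NT_a)^{-1}$, and let $Y_a^{>L}$ be the
part of $Y_a$ coming from the indices $j$ with $N|\lambda^a_j|>L$. For a map
$Y:E_a\to E_b$, set $\tn Y=\|Y\|_2$ if $a\neq b$, and
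\[
\tn Y=\|Y\|_2+\sum_{p\in a}|\Tr P_pY|\qquad\text{if }a=b.
\]
We call a quantity $x_{N,L}$ \emph{negligible} if
$\lim_{L\to\infty}\limsup_{N\to\infty}\mathbb P(|x_{N,L}|>\varepsilon)=0$ for
every $\varepsilon>0$. The next two lemmas establish the following property.

\begin{itemize}
\item[(P)] The points $N\lambda_j^a$ converge in distribution to the entries of
$\bX_a$, and $\tn{Y_a^{>L}}$ is negligible.
\end{itemize}

\noindent
It implies that $T_a$ is invertible with probability tending to one, and that
$\tn{Y_a}$ is bounded in probability.

\begin{lemma}\label{l-2}
Property {\rm(P)} holds when $a\neq\bar a$.
\end{lemma}

\begin{proof}
We use the sampling argument of Tao and Vu~\cite{TV}, with Lemma~\ref{l-1} in
place of the equality of the variances. Write $T=T_a$ and $n=|a|N$. Let $J$ be a
set of $k$ columns, where $k\to\infty$ and $k\leq N^{1/400}$, and let $T_J$ be
the corresponding submatrix. Choose an $n\times k$ isometry $V_J$ whose range is
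orthogonal to the columns outside $J$, and which depends only on these columns.
All the estimates below are uniform in $J$.

By independence, the entries of $V_J^*T_J$ are $\prec N^{-1/2}$. Hence
$\|T^*V_J\|\leq\delta^2$ is overwhelming. Apply Lemma~\ref{l-1} to the $P_p$ and
to the coordinate projections. With overwhelming probability,
$V_J^*P_pV_J=|a|^{-1}+O(\delta)$, and every row of $V_J$ has norm
$O(\sqrt\delta)$. Given such a $V_J$, the matrix $\Gamma_J=\sqrt n\,V_J^*T_J$
has independent columns with covariance $1+O(\delta)$. It is a sum of
independent vectors, one for each entry of $T_J$, in real dimension
$d\leq2k^2$. The third absolute moments of these vectors add up to
$\beta=O(k^2\sqrt\delta)$.

Yurinskii's theorem~\cite[Ch.~10]{Pol} couples such a sum, within distance
$3e$, with a Gaussian vector of the same covariance, with a probability of
failure that tends to zero with $\beta d/e^3$. For $e=1/k$, this ratio is
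$O(k^7\sqrt\delta)=o(1)$. So there is a standard Gaussian matrix $\Gamma$ such
that $\|\Gamma_J-\Gamma\|_2\leq4/k$ with probability tending to one. Since
$k^{-1/2}\|\Gamma^{-1}\|$ is bounded in probability, $\Gamma_J$ is invertible
with probability tending to one, and
\begin{equation}\label{e-G}
k^{-1/2}\|\Gamma_J^{-1}-\Gamma^{-1}\|_2\to0\quad\text{in probability.}
\end{equation}

We first take $k=k_0=\lfloor N^{1/4000}\rfloor$. Let $T'$ consist of the columns
outside $J$. The distance from a column $x$ of $T'$, of index $\alpha$, to the
span of the other columns of $T'$ is at least $\|V_{J\cup\{\alpha\}}^*x\|$. By
the large deviation bound for quadratic forms, this exceeds $\sqrt{k_0/(2n)}$
with overwhelming probability. Then $T'$ is injective, and the rows $t_\alpha$
of its pseudo-inverse have norm at most $\sqrt{2n/k_0}$. By independence,
$\|t_\alpha T_J\|\prec1$. If $\Gamma_J$ is also invertible, so is $T$, and the
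rows $r_\alpha$ of $T^{-1}$ satisfy
\begin{equation}\label{e-rows}
r_J=\sqrt n\,\Gamma_J^{-1}V_J^*,\qquad
r_\alpha=t_\alpha-t_\alpha T_J\,r_J\quad(\alpha\notin J),
\end{equation}
where $r_J$ consists of the rows indexed by $J$. Consequently,
$\max_\alpha\|r_\alpha\|\leq k_0\sqrt n$ with probability tending to one.

Now take $k=\lfloor N^{1/400}\rfloor$, and let $J$ be uniformly random,
independent of $T$. Set $q_\alpha=r_\alpha^*r_\alpha/n$. On the last event,
$\|q_\alpha\|_2=\Tr q_\alpha\leq k_0^2$. The mean of all the $q_\alpha$ is
$(n^2TT^*)^{-1}$. By the first formula in~\eqref{e-rows}, their mean over $J$ is
$V_J(k\Gamma_J\Gamma_J^*)^{-1}V_J^*$. Given $T$, the difference of these two
means has second moment at most $k_0^4/k=o(1)$, both in Hilbert--Schmidt norm
and in trace. Together with~\eqref{e-G}, this shows that $(n^2TT^*)^{-1}$ and
$(k\Gamma\Gamma^*)^{-1}$ have the same trace and the same $M$ largest
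eigenvalues, for every fixed $M$, up to errors tending to zero in probability.
The convergence of the points follows.

By interlacing, the remaining eigenvalues of $(k\Gamma\Gamma^*)^{-1}$ add up to
at most $\Tr(k\Gamma_0^*\Gamma_0)^{-1}$, where $\Gamma_0$ consists of $k-M$
columns of $\Gamma$. The mean of this inverse Wishart trace is at most
$1/(M-1)$. The $M$ smallest singular values of $T$ contribute at most $M/L^2$ to
$\|Y_a^{>L}\|_2^2$. Hence $\|Y_a^{>L}\|_2$ is negligible.
\end{proof}

\begin{lemma}\label{l-3}
Property {\rm(P)} holds when $a=\bar a$.
\end{lemma}

\begin{proof}
We add a small Gaussian matrix, as in~\cite{BY}. This changes the variance
profile, and we control the change through the spreading of the eigenvectors, an
idea used for band matrices in~\cite{XYYY}.

Write $T=T_a$ and $n=|a|N$. The variances of $T$ have the form
\begin{equation}\label{e-var}
\sigma_{\alpha\gamma}=\frac1n\Big(1+\sum_{1\leq i<|a|}\theta_i\,
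(Q_i)_{\alpha\alpha}(Q_i)_{\gamma\gamma}\Big),
\end{equation}
where $|\theta_i|<1$, and the $Q_i$ are bounded diagonal matrices of trace zero,
constant on blocks. Let $Z$ be an independent GOE or GUE matrix with stochastic
variance matrix, and set
\[
T(u)=e^{-u/2}T+(1-e^{-u})^{1/2}Z,\qquad 0\leq u\leq t=N^{-1+1/40}.
\]
The local law (F2) applies to $T(u)$, uniformly in $u$. For a fixed non-real
$z$, put $G=(T(u)-z/n)^{-1}$ and $m(z)=\av G$. The usual monotonicity
argument~\cite[\S10]{BK} gives $G_{\alpha\gamma}\prec1$, and the resulting bound
on the number of eigenvalues in an interval gives $\Tr|G|\prec n$. The identity
$GG^*=n\im G/\im z$ then gives $(G^2)_{\alpha\gamma}\prec n$. So the derivatives
of any fixed order of $m$ and of $G_{\alpha\gamma}$, with respect to an entry of
the matrix, are $\prec1$. By the resolvent expansion, these bounds persist when
one entry is moved towards zero. Hence, in the integrations by parts below, the
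second order cumulant expansion has a remainder $O(N^{-3/2+\varepsilon})$ for
each entry. Exceptional events do not contribute, since $\|G\|=O(n)$.

Let $\Pi$ be the spectral projection of $T(u)$ on $[-\delta^2,\delta^2]$, and
let $Q$ be bounded, diagonal, deterministic and of trace zero. Since
$\|T(u)-T\|\prec\sqrt t$, Lemma~\ref{l-1} gives
\begin{equation}\label{e-pi}
\|\Pi Q\Pi\|\prec\delta,\qquad\text{while}\qquad
\|(1-\Pi)G\|=O(\delta^{-2}).
\end{equation}
Compare $G$ with the resolvent $G_0$ at $iN^{-1/2}$. By (F2),
$\av{QG_0}\prec N^{-1/4}$. The range of $\Pi$ contributes $\prec\delta$ to
$\av{Q(G-G_0)}$, and its complement contributes $O(N^{-1/2}\delta^{-4})$. Thus
\begin{equation}\label{e-QG}
\av{QG}\prec\delta.
\end{equation}

\emph{The tail.} Take $u=0$ and $\im z\geq1$. The function
\[
\varphi(m)=\frac{\overline{1+m^2}}{(1+|1+m^2|^2)^{1/2}}
\]
is smooth and bounded, with bounded derivatives. Multiply the identity
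$1+zm/n=\av{TG}$ by $\varphi(m)$, take expectations, and integrate by parts. The
main term is the expectation of
$-n^{-1}\sum\sigma_{\alpha\gamma}G_{\alpha\alpha}G_{\gamma\gamma}\,\varphi(m)$.
By~\eqref{e-var} and~\eqref{e-QG}, it equals $-\E\,m^2\varphi(m)+o(1)$. The
other terms of second order are bounded by a constant times the expectation of
\[
n^{-2}\|G\|_2^2+n^{-3}\|G\|_2\|G^2\|_2\leq2\im m/\im z.
\]
The remainders add up to $o(1)$. So $\psi=(1+m^2)\varphi(m)\geq0$ satisfies
$\E\psi\leq C\,\E\im m/\im z+o(1)$, with $C$ independent of $z$. Since
$|m|\leq3+\psi$, we get $\E\psi\leq6C/\im z+o(1)$ when $\im z\geq2C$. As
$\im m>0$, it follows that $m(Lz)-i$ is negligible, for each $z$ in the upper
half-plane. In particular, $\|Y_a^{>L}\|_2^2=O(L^{-1}\im m(iL))$ is negligible.
Also $\im m(i)$ is bounded in probability, because $\im m(i)\leq L\im m(iL)$ for
$L\geq1$.

For $p\in a$, let $\nu$ be the measure with mass $L^{-1}\|P_pu^a_j\|^2$ at each
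point $n\lambda_j^a/L$. By~\eqref{e-QG}, its Stieltjes transform at $z$ is
$m(Lz)/|a|+o(1)$, which differs from $i/|a|$ by a negligible quantity. Hence,
as $N\to\infty$ and then $L\to\infty$, the measure $(1+x^2)^{-1}\nu$ converges
weakly, in probability, to $|a|^{-1}$ times the Cauchy law. The function
\[
f(x)=x^{-1}\mathbf 1_{|x|>|a|}-x/(1+x^2)
\]
is odd, and $(1+x^2)f$ is bounded and almost everywhere continuous. So
$\int f\,d\nu$ is negligible. The integral $\int x(1+x^2)^{-1}d\nu$ is the real
part of the Stieltjes transform at $i$, and is negligible too. The sum of these
two integrals is $|a|^{-1}\Tr P_pY_a^{>L}$. Thus $\tn{Y_a^{>L}}$ is negligible.

\emph{The limit.} Let $F$ be a smooth, compactly supported function of
$m(z_1),\ldots,m(z_j)$. If $A$ is a random matrix, let $\Delta_A$ be the second
order differential operator in the entries whose coefficients are the
covariances of $A$. Integration by parts gives
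\[
2\frac{d}{du}\E F=\E\big(\Delta_ZF-T(u)\cdot\nabla F\big)
=e^{-u}\,\E(\Delta_Z-\Delta_T)F+O(N^{1/2+\varepsilon}).
\]
By~\eqref{e-var}, $(\Delta_Z-\Delta_T)F$ is, up to an error $\prec1$, a
combination with bounded coefficients of the terms
\[
n^{-2}\Tr(QG)\Tr(QG^2),\qquad n^{-2}\Tr(QGQG^2),\qquad
n^{-3}\Tr(QG^2QG'^2).
\]
Here $Q$ is one of the $Q_i$, and $G,G'$ are the resolvents corresponding to
$z_1,\ldots,z_j$ or to their conjugates. Split each resolvent along $\Pi$.
By~\eqref{e-pi}, together with $\|G\|=O(n)$ and $\Tr|G|\prec n$, each of these
terms is $\prec\delta n$. So $\E F$ varies by
$O(t\delta N^{1+\varepsilon})=o(1)$ between $u=0$ and $u=t$.

Every continuous function $f$ with compact support can be approximated within
$\varepsilon/(1+x^2)$ by a linear combination of Poisson kernels
$\im(x-z)^{-1}$. Moreover, $\im m(i)$ is bounded in probability for $T$, and
hence for $T(t)$. Therefore $\Tr f(nT)$ and $\Tr f(nT(t))$ have the same limit
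laws.

Finally, condition on $T$, and apply (F3) to $B=e^{-t/2}T$, with time
$t'=1-e^{-t}$. Its hypotheses hold by (F2) and (F1). By (F2) again, for
$0<\eta\leq t'$, the map $\mu\mapsto\av{(B-i\eta-t'\mu)^{-1}}$ sends the disc
$|\mu-i|\leq1/2$ into an $o(1)$ neighborhood of $i$. Its unique fixed point in
the upper half-plane is the Stieltjes transform of $\rho_{t'}$ at $i\eta$. Hence
$\pi\rho_{t'}(0)\to1$. The eigenvalues of $nT(t)$, and so those of $nT$,
converge to the sine process.
\end{proof}

It remains to control the products along paths. A path may contain an arc and
its mirror, so the factors need not be independent.

\begin{lemma}\label{l-4}
Let $a_0\to\cdots\to a_j$ be a path, and let $Z_i:E_{a_i}\to E_{\bar a_i}$ be
deterministic linear maps. Then
\[
\E\|Z_0W_{a_0\bar a_1}Z_1\cdots W_{a_{j-1}\bar a_j}Z_j\|_2^2
\leq C\prod_{i=0}^j\tn{Z_i}^2,
\]
where $C$ does not depend on the dimensions.
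\end{lemma}

\begin{proof}
For a random matrix $M$, let $\iota(M)$ be the supremum of
$\E|\langle x,My\rangle|^2$ over deterministic unit vectors $x,y$. If $A$ and
$B$ are deterministic, expanding over the rows of $A$ and the columns of $B$
shows that
\begin{equation}\label{e-iota}
\E\|AMB\|_2^2\leq\iota(M)\|A\|_2^2\|B\|_2^2,\qquad
\E|\Tr AMB|^2\leq\iota(M)\|A\|_2^2\|B\|_2^2.
\end{equation}
So it suffices to show, for $j\geq1$, that
$M=W_{a_0\bar a_1}Z_1\cdots Z_{j-1}W_{a_{j-1}\bar a_j}$ satisfies
$\iota(M)\leq C\prod_{0<i<j}\tn{Z_i}^2$. This is clear for $j=1$, and we argue
by induction.

Since the digraph has no circuit, taking mirrors reverses the order of arcs on a
path. So, for $j\geq2$, either the first and last arcs are mirrors of each
other, or one of them is not the mirror of any other arc of the path.

In the second case, suppose for instance that this holds for the first arc. Then
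$M=WZ_1M'$, where $W$ is independent of $M'$, and~\eqref{e-iota} gives
$\iota(M)\leq C\|Z_1\|_2^2\,\iota(M')$.

In the first case, $M=WZW^*$. The matrix $W$ has independent entries and is
independent of $Z$, which maps $E_{\bar a_1}$ to itself. If $j=2$, then $Z=Z_1$.
Otherwise $Z=Z_1M'Z_{j-1}$, and~\eqref{e-iota} gives
$\E\tn Z^2\leq C\iota(M')\|Z_1\|_2^2\|Z_{j-1}\|_2^2$. For unit vectors $x,y$,
the pairs $((W^*x)_\gamma,(W^*y)_\gamma)$ are independent and centered, with
bounded fourth moments. The covariance of the two components depends only on the
block containing $\gamma$. Given $Z$, the form $\langle W^*x,ZW^*y\rangle$ has
therefore mean $O(\sum_p|\Tr P_pZ|)$ and variance $O(\|Z\|_2^2)$. Hence
$\iota(M)\leq C\,\E\tn Z^2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
By (P), all the $T_a$ are invertible with probability tending to one. Since the
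digraph has no circuit, $\hat H$ is then invertible, and
\begin{equation}\label{e-inv}
\hat H^{-1}=\sum_{j=0}^\ell(-1)^jN^{(j+2)/2}\sum_{a_0\to\cdots\to a_j}
Y_{a_0}W_{a_0\bar a_1}Y_{a_1}\cdots W_{a_{j-1}\bar a_j}Y_{a_j}.
\end{equation}
The $W_{ab}$ are independent of the $T_a$, so Lemma~\ref{l-4} applies
conditionally on the latter. After division by $N^{(\ell+2)/2}$, the terms with
$j<\ell$ tend to zero in probability. In the other terms, replace the $Y_a$ by
$Y_a-Y_a^{>L}$, one factor at a time. By Lemma~\ref{l-4} and (P), the
Hilbert--Schmidt norm of the error is negligible.

Let $U$ be the isometry whose columns are the $u_j^a$ with
$N|\lambda_j^a|\leq L$. The truncated sum has the form $UK_{N,L}U^*$. Here
$K_{N,L}$ is given by~\eqref{e-K} without the square roots, where $\bX_a$ is
replaced by the retained points $N\lambda_j^a$, and $\bW_{ab}$ by the matrix
$(\langle u_i^a,W_{ab}u_j^b\rangle)$.

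Fix $L$. The retained points converge by (P). They converge jointly, because
different pairs $\{a,\bar a\}$ are independent. By Lemma~\ref{l-1}, the retained
vectors satisfy
\[
\|u_j^a\|_\infty\to0,\qquad
\langle u_i^a,P_pu_j^a\rangle\to\delta_{ij}/|a|\quad(p\in a),
\]
in probability. Conditionally on the $T_a$, the numbers
$\langle u_i^a,W_{ab}u_j^b\rangle$ are linear forms in independent entries. The
first relation gives Lyapunov's condition. The two relations show that the
covariances converge to those of the entries of the $\bW_{ab}$. So these numbers
converge to the entries of the $\bW_{ab}$, independently of the points. The
second relation also shows that $U^*DU$ tends to the diagonal matrix equal to
$w_a$ on node $a$.

The matrices $D^{1/2}UK_{N,L}U^*D^{1/2}$ and
$(U^*DU)^{1/2}K_{N,L}(U^*DU)^{1/2}$ have the same non-zero eigenvalues. Thus
\begin{equation}\label{e-fin}
\spec\big(D^{1/2}UK_{N,L}U^*D^{1/2}\big)\longrightarrow\spec\sK_L
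\quad\text{in distribution.}
\end{equation}

Consider the part of $\bX_a^{-1}$ coming from the points of modulus between $L$
and $L'$. Letting $N\to\infty$ in (P), we see that its Hilbert--Schmidt norm
tends to zero in probability as $L,L'\to\infty$, and so does its trace when
$a=\bar a$. The proof of Lemma~\ref{l-4} applies to finite sections of the
$\bW_{ab}$, each node counting as a single block. Hence $(\sK_L)$ is Cauchy in
probability, and has a limit $\sK$.

The Hoffman--Wielandt inequality gives $\|\spec A-\spec B\|\leq\|A-B\|_2$. Since
$H^{-1}=D^{1/2}\hat H^{-1}D^{1/2}$, the announced convergence follows
from~\eqref{e-fin} and from the negligibility of the truncation error.

It remains to see that $\sK\neq0$. Fix the ends $a_0$ and $a_\ell$ of a longest
path, condition on the $\bX_a$, and give the index $1$ to the point of each
$\bX_a$ nearest to zero. Let $\zeta$ be the finite family of the $(1,1)$ entries
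of the non-zero $\bW_{ab}$. The $(1,1)$ entry of the block $(\bar a_0,a_\ell)$
of $\sK_L$ is a polynomial of degree at most $\ell$ in $\zeta$ and $\bar\zeta$,
with coefficients independent of $\zeta$. These polynomials lie in a space of
finite dimension, so their limit in probability is of the same kind.

For large $L$, the part of degree $\ell$ does not depend on $L$. It has one term
for each longest path from $a_0$ to $a_\ell$. Two such paths giving the same
monomial visit each pair $\{a,\bar a\}$ equally often, so their coefficients are
equal and cannot cancel. The limit polynomial is therefore non-zero. Since
$\zeta$ has a density, its value is almost surely non-zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
The spectral law of $H_\fr$ is $\rho$, which is symmetric and is the weak limit
of the spectral law of $H$ (see~\cite[\S1]{KR}). Together with (F1), this gives
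$\|H\|\to R>0$ in probability. By Theorem~\ref{th-1},
$N^{-(\ell+2)/2}\|H^{-1}\|$ converges in distribution to $\|\sK\|$, which is
almost surely positive and finite.
\end{proof}

Theorem~\ref{th-1} also gives the limit law of the small singular values of a
non-Hermitian block matrix $A$ whose profile has positive permanent, when it is
applied to $\big(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\big)$. It is a
statement of convergence in distribution. We do not prove the convergence of the
correlation functions, and we do not compute them in closed form.

\begin{thebibliography}{EKYY13}

\bibitem[ABG04]{ABG}
M.~Akian, R.~Bapat, and S.~Gaubert.
Perturbation of eigenvalues of matrix pencils and optimal assignment problem.
arXiv preprint, February 2004.

\bibitem[BBH23]{BBH}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel.
Matrix concentration inequalities and free probability.
\emph{Invent. Math.}, 234, 2023.

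\bibitem[BEYY16]{BEYY}
P.~Bourgade, L.~Erd\H{o}s, H.-T. Yau, and J.~Yin.
Fixed energy universality for generalized Wigner matrices.
\emph{Comm. Pure Appl. Math.}, 69, 2016.

\bibitem[BH24]{BH}
T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.}, 34, 2024.

\bibitem[BK16]{BK}
F.~Benaych-Georges and A.~Knowles.
Lectures on the local semicircle law for Wigner matrices.
arXiv:1601.04055.

\bibitem[BY17]{BY}
P.~Bourgade and H.-T. Yau.
The eigenvector moment flow and local quantum unique ergodicity.
\emph{Comm. Math. Phys.}, 350, 2017.

\bibitem[Coo18]{Cook}
N.~A. Cook.
Lower bounds for the smallest singular value of structured random matrices.
\emph{Ann. Probab.}, 46, 2018. Also arXiv:1608.07347.

\bibitem[EK25]{EK}
M.~Ebke and T.~Kr\"uger.
Universal scaling limits at the spectral singularity of structured random
matrices. arXiv:2511.19308.

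\bibitem[EKYY13]{EKYY}
L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin.
The local semicircle law for a general class of random matrices.
\emph{Electron. J. Probab.}, 18, 2013.

\bibitem[Kar26]{Kar}
V.~Kargin.
Binary matrix semicircles and the poles of inverse matrix pencils.
arXiv:2607.26222.

\bibitem[Kol21]{Kol}
O.~Kolupaiev.
Anomalous singularity of the solution of the vector Dyson equation.
Preprint, 2021.

\bibitem[KR21]{KR}
T.~Kr\"uger and D.~Renfrew.
Singularity degree of structured random matrices. arXiv:2108.08811.

\bibitem[LSY19]{LSY}
B.~Landon, P.~Sosoe, and H.-T. Yau.
Fixed energy universality of Dyson Brownian motion.
\emph{Adv. Math.}, 346, 2019.

\bibitem[Pol02]{Pol}
D.~Pollard.
\emph{A User's Guide to Measure Theoretic Probability}.
Cambridge University Press, 2002.

\bibitem[RR09]{RR}
J.~A. Ram\'{\i}rez and B.~Rider.
Diffusion at the random matrix hard edge.
\emph{Comm. Math. Phys.}, 288, 2009.

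\bibitem[SK67]{SK}
R.~Sinkhorn and P.~Knopp.
Concerning nonnegative matrices and doubly stochastic matrices.
\emph{Pacific J. Math.}, 21, 1967.

\bibitem[TV10]{TV}
T.~Tao and V.~Vu.
Random matrices: the distribution of the smallest singular values.
\emph{Geom. Funct. Anal.}, 20:260--297, 2010.

\bibitem[XYYY24]{XYYY}
C.~Xu, F.~Yang, H.-T. Yau, and J.~Yin.
Bulk universality and quantum unique ergodicity for random band matrices in high
dimensions. \emph{Ann. Probab.}, 52, 2024.

\end{thebibliography}
\end{document}
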